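# Weighted improved Poincaré inequalities: the exact class of domains and the exact bump condition

Claude

*Autonomous unpublished manuscript*

**Abstract.** Drelichman and Durán proved two-weight Poincaré inequalities with the factor $\operatorname{dist}(x,\partial\Omega)^\alpha$ on John domains, under cube conditions on the weights. We determine exactly for which bounded domains, and for which one-sided bump conditions, such a theorem holds. The domain must satisfy one unweighted $L^1$ inequality, and nothing more is needed. For $\alpha<1$ this class is strictly larger than the class of John domains. For $\alpha=1$ the two classes coincide, with no separation hypothesis. When the gradient weight is in $A_p$, we also characterize all admissible measures on the left-hand side.

## 1. Introduction

Throughout, $\Omega\subset\mathbb R^n$ is a bounded domain, $n\ge2$, and
$$d(x)=\operatorname{dist}(x,\mathbb R^n\setminus\Omega),\qquad 0\le\alpha\le1,\qquad m=n-1+\alpha .$$
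Functions $f$ are real and locally Lipschitz on $\Omega$. Cubes are half-open and axis-parallel, with side length $\ell(Q)$. We write $f_E$ for the Lebesgue average over $E$, and $M$ for the uncentred Hardy–Littlewood maximal operator over cubes.

Fix $x_0\in\Omega$ and put $B_0=B(x_0,d(x_0)/4)$. The domain is *John* if each point can be joined to $x_0$ by a curve $\gamma$, parametrized by arclength, with $d(\gamma(t))\ge ct$. This property does not depend on $x_0$. Unless stated otherwise, constants do not depend on functions, weights or measures.

For weights $u\ge0$ and $0<v<\infty$ on $\Omega$, let $P(u,v)$ be the best constant in
$$\inf_{a\in\mathbb R}\|f-a\|_{L^q(\Omega,u\,dx)}\le P(u,v)\,\|d^\alpha\nabla f\|_{L^p(\Omega,v\,dx)}.\tag{1}$$
For $p>1$ put $\sigma=v^{1-p'}$. We extend $u$ and $\sigma$ by zero outside $\Omega$.

A *Young function* is a convex increasing bijection $\Phi$ of $[0,\infty)$, normalized by $\Phi(1)=1$. Put
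$$\|u\|_{\Phi,Q}=\inf\Big\{L>0:\frac1{|Q|}\int_Q\Phi(u/L)\le1\Big\},$$
$$K_\Phi(u,\sigma)=\sup_Q\ \ell(Q)^{-m}\big(|Q|\,\|u\|_{\Phi,Q}\big)^{1/q}\sigma(Q)^{1/p'}.$$
For $\Phi(t)=t$ this is the two-weight Muckenhoupt constant of order $1-\alpha$. A larger $\Phi$ is called a *bump* on $u$.

### Previous results

*Weights on John domains.* Extending work of Chua [Ch], Drelichman and Durán [DD] proved (1) on John domains in two situations:

- for $1<p<q$, under the Muckenhoupt condition, when both $u$ and $\sigma$ come from reverse doubling weights;
- for $p=q$, with power bumps on both weights.

(We read their conditions with the order $1-\alpha$ that their proof uses.) They left open the two-weight case $p=1$, $\alpha<1$. Martínez-Perales [MP] needs a power bump only on $u$, but assumes that $u$ is doubling. Related results under reverse doubling or $A_\infty$ hypotheses are in [CW, KV, LW].

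*Sharp bumps on $\mathbb R^n$.* Let $\Phi(t)\approx t\log^\gamma(e+t)$. For $p<q$, Cruz-Uribe and Moen [CM] showed that $\gamma>q/p'$ gives weak-type bounds for Riesz potentials, and hence Sobolev inequalities. Bortz, Moen, Olivo, Pérez and Rela [BMOPR] recently showed that this exponent is sharp and obtained the optimal bump for $p=q$. Their setting is compactly supported functions on $\mathbb R^n$, with $\alpha=0$. They also prove a maximal-function form of the Meyers–Ziemer theorem [MZ]; versions on cubes are in [FPW, MPW].

*Necessity of the John condition.* Buckley and Koskela [BK] (for $\alpha=0$) and Jiang, Kauranen and Koskela [JKK] (for $0\le\alpha\le1$) showed that the critical unweighted inequalities imply the John condition, provided that $\Omega$ has the *separation property*. The recent converse for fractional boxing inequalities in [Box] makes the same assumption.

### New results

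Consider the unweighted inequality
$$\inf_{a}\|f-a\|_{L^{n/m}(\Omega)}\le C\int_\Omega|\nabla f|\,d^\alpha\,dx\quad\text{for all }f.\tag{$S_\alpha$}$$

**Theorem A.** *Let $1<p\le q<\infty$ and $\frac1p-\frac1q\le\frac{1-\alpha}n$. Let $\Phi$ be a Young function with*
$$\Phi(\lambda t)\le C\lambda^2\Phi(t)\qquad(\lambda,t\ge1).\tag{2}$$
*For an arbitrary bounded domain $\Omega$, the following are equivalent.*

*(a) There is $C$ such that $P(u,v)\le C\,K_\Phi(u,\sigma)$ for all weights $u,v$.*

*(b) $\Omega$ satisfies $(S_\alpha)$, and*
$$\int_1^\infty\Big(\frac{\Phi^{-1}(t)}{t}\Big)^{p'/q}\frac{dt}t<\infty.\tag{3}$$

*The implication (b)$\Rightarrow$(a) holds without (2).*

There is no doubling, reverse doubling or $A_\infty$ hypothesis, and no bump on $\sigma$. For logarithmic bumps, (3) means $\gamma>q/p'$.

To describe the domains, define
$$\kappa(Q)=\ell(Q)^{n-1}\Big(\ell(Q)+\sup_Qd\Big)^\alpha,\qquad \mathcal M\nu(x)=\sup_{Q\ni x}\frac{\nu(Q)}{\kappa(Q)}.$$

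**Theorem B.**

*(i) $\Omega$ satisfies $(S_\alpha)$ if and only if, for all $f$ and all finite positive Borel measures $\nu$ on $\Omega$,*
$$\int_\Omega|f-f_{B_0}|\,d\nu\le C\int_\Omega|\nabla f|\,d^\alpha\,\mathcal M\nu\,dx.\tag{4}$$
*For $\alpha<1$ this is also equivalent to*
$$|f(y)-f_{B_0}|\le C\int_\Omega\frac{|\nabla f(x)|\,d(x)^\alpha}{|x-y|^{m}}\,dx\qquad\text{for all } f \text{ and all } y\in\Omega.\tag{5}$$

*(ii) John domains satisfy $(S_\alpha)$ for every $\alpha$. Conversely, suppose that (1) holds with $\alpha=1$, $q=p$ and $u=v=w$, for one $p\in[1,\infty)$ and one doubling weight $w$ on $\mathbb R^n$. Then $\Omega$ is John. In particular, $(S_1)$ is equivalent to the John condition.*

*(iii) For each $\alpha\in[0,1)$ there is a bounded domain that satisfies $(S_\alpha)$ and is not John.*

Finally, let $\mu$ be a finite positive Borel measure on $\Omega$ and let $1\le p,q<\infty$. Let $P_0$ be the best constant in
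$$\|f-f_{B_0}\|_{L^q(\mu)}\le P_0\|d^\alpha\nabla f\|_{L^p(\Omega,v\,dx)},$$
and put
$$N=\sup\big\{\|v^{-1/p}\mathcal M(g\mu)\|_{L^{p'}(\Omega)}:\ g\ge0,\ \|g\|_{L^{q'}(\mu)}\le1\big\}.$$

**Theorem C.** *Let $\Omega$ satisfy $(S_\alpha)$.*

*(i) $P_0\le CN$ for all $\mu$ and $v$.*

*(ii) If $v$ is the restriction of a weight in $A_p(\mathbb R^n)$, then also $N\le CP_0$, with $C$ depending on $[v]_{A_p}$.*

*(iii) For $p\le q$ and all $\mu,v$, we have $N\approx T$, where*
$$T=\begin{cases}\displaystyle\sup_Q\ \mu(Q)^{1/q}\kappa(Q)^{-1}\|1/v\|_{L^\infty(Q\cap\Omega)},&p=1,\\[2mm] \displaystyle\sup_Q\ \mu(Q)^{1/q}\Big(\sum_{k\ge0}\frac{\sigma(2^kQ)}{\kappa(2^kQ)^{p'}}\Big)^{1/p'},&1<p<q,\\[2mm] \displaystyle\sup_{\mu(Q)>0}\Big(\frac1{\mu(Q)}\int_Q\mathcal M(1_Q\mu)^{p'}\sigma\Big)^{1/p'},&1<p=q.\end{cases}$$

The main new points are the following.

- The unweighted inequality $(S_\alpha)$ implies all these weighted inequalities on an arbitrary bounded domain.
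- Both conditions in Theorem A(b) are necessary.
- The separation property is removed from the theorem of [JKK] when $\alpha=1$. By Theorem B(iii), this is impossible for $(S_\alpha)$ with $\alpha<1$.
- For $v\in A_p$, the sufficient conditions of [DD] are replaced by necessary and sufficient ones.

The first sentence of Theorem B(ii) is known [DD]. The conditions in Theorem C(iii) are distance-adapted forms of those of Muckenhoupt, Gabidzashvili–Kokilashvili and Sawyer [S].

Theorem C contains the case $p<q$ of [DD], with reverse doubling needed for one weight only. Indeed, suppose that $\mu=1_\Omega w\,dx$ with $w$ reverse doubling, and that $\ell(Q)^{-m}w(Q)^{1/q}\sigma(Q)^{1/p'}\le K$ for all $Q$. Then
$$T^{p'}\le K^{p'}\sup_Q\sum_k\big(w(Q)/w(2^kQ)\big)^{p'/q}\le CK^{p'}.$$
It also gives the endpoint inequality asked for in the last remark of [DD]:
$$\|f-f_{B_0}\|_{L^{n/m}(\mu)}\le C\int_\Omega|\nabla f|\,d^\alpha(M\mu)^{m/n}\,dx.$$

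We will use these elementary facts:

- $\kappa(Q)\ge\ell(Q)^m$ and $\kappa(2Q)\ge2\kappa(Q)$.
- $\kappa(Q')\approx\kappa(Q)$ if $Q\subset Q'$ and $\ell(Q')\approx\ell(Q)$.
- $\mathcal M\nu$ is lower semicontinuous, as one sees by slightly enlarging cubes.

## 2. The inequality with $\alpha=1$ forces the John condition

We prove the converse statement in Theorem B(ii). The idea, familiar from Cheeger's inequality, is that a spectral gap forces exponential volume growth.

Let $k(x,y)=\inf_\gamma\int_\gamma ds/d$ be the quasihyperbolic distance. The function $k(x,\cdot)$ is locally Lipschitz, with $|\nabla k(x,\cdot)|\le1/d$ almost everywhere. Fix a compact set $Z\subset\Omega$ with $w(Z)\ge w(\Omega)/2$.

**Claim.** *There is an integer $L$ such that every $x\in\Omega$ is joined, by a curve of quasihyperbolic length less than $L$, either to a point of $Z$ or to a point $x'$ with $d(x')\ge2d(x)$.*

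Suppose that this fails for given $x$ and $L$, and let $D_j=\{k(x,\cdot)<j\}$. For $1\le j<L$, the function
$$f=\min\{1,(j+1-k(x,\cdot))_+\}$$
equals $1$ on $D_j$ and $0$ on $Z$, and $w(Z)\ge w(D_j)$. Moreover, $d|\nabla f|\le1_{D_{j+1}\setminus D_j}$ almost everywhere. The assumed inequality gives
$$w(D_j)\le C\,w(D_{j+1}\setminus D_j).$$
Since $D_1\supset B(x,d(x)/2)$, it follows that
$$w(D_L)\ge(1+C^{-1})^{L-1}\,w\big(B(x,d(x)/2)\big).$$

On the other hand, $d<2d(x)$ on $D_L$. Each point of $D_L$ is joined to $x$ inside $D_L$ by a curve of quasihyperbolic length less than $L$. Hence $D_L\subset B(x,2Ld(x))$. By doubling, for some $b=b(w)$,
$$w(D_L)\le CL^b\,w\big(B(x,d(x)/2)\big).$$
The two bounds are incompatible when $L$ is large, independently of $x$. This proves the claim.

Along a curve starting at $x$ with quasihyperbolic length less than $L$, we have $e^{-L}d(x)\le d\le e^Ld(x)$. Its Euclidean length is therefore at most $Le^Ld(x)$.

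Starting from any $x_1\in\Omega$, apply the claim repeatedly to get $x_2,x_3,\dots$, and stop on reaching $Z$. The process ends, because $d$ is bounded and at least doubles at every step that does not reach $Z$. At a point $z$ of the $i$-th curve, the length travelled so far is at most
$$Le^L\sum_{j\le i}d(x_j)\le2Le^Ld(x_i)\le2Le^{2L}d(z).$$
In particular, the total length is bounded. By compactness, each point of $Z$ is joined to $x_0$ by a curve of uniformly bounded length on which $d$ is uniformly bounded below. Concatenating gives a John curve. ∎

## 3. From one unweighted inequality to all measures

We first record Maz'ya's truncation argument (see [H]). Call a locally Lipschitz $g:\Omega\to[0,1]$ *admissible* if $|\{g=0\}|\ge|\Omega|/2$.

**Lemma 1.** *If $|\{g=1\}|^{m/n}\le C\int_\Omega|\nabla g|d^\alpha$ for all admissible $g$, then $(S_\alpha)$ holds.*

*Proof.* Let $a$ be a median of $f$ on $\Omega$ and let $h=(f-a)_+$. The functions $g_k=\min\{1,(2^{-k}h-1)_+\}$, $k\in\mathbb Z$, are admissible, and $h\le\sum_k2^{k+1}1_{\{g_k=1\}}$. By Minkowski's inequality,
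$$\|h\|_{n/m}\le C\sum_k\int_{\{2^k<h<2^{k+1}\}}|\nabla f|d^\alpha\le C\int_\Omega|\nabla f|d^\alpha.$$
The same argument applies to $(a-f)_+$. ∎

The next proof follows the boxing and coarea scheme of Gustin and Meyers–Ziemer; compare [BMOPR]. The new step is Case 1, where a De Giorgi-type density iteration replaces all geometric information about $\Omega$.

**Proposition 2.** *Inequality (4) holds if $\alpha<1$ and $\Omega$ satisfies $(S_\alpha)$. It also holds if $\Omega$ is John and $0\le\alpha\le1$.*

*Proof.* Since $\mathcal M\nu\ge c\,\nu(\Omega)$ on $\Omega$, we may assume that $\int_\Omega|\nabla f|d^\alpha<\infty$. Let $a$ be a median of $f$ on $B_0$. The Poincaré inequality on $B_0$ gives $|a-f_{B_0}|\le C\int_\Omega|\nabla f|d^\alpha$. By symmetry it therefore suffices to estimate
$$\int(f-a)_+\,d\nu=\int_a^\infty\nu(\{f>t\})\,dt.$$

Let $\pi_t$ be the measure $d^\alpha\mathcal H^{n-1}$ restricted to $\{f=t\}$, and let $g_h=\min\{1,(f-t)_+/h\}$. For almost every $t$, the measure $\pi_t$ is finite and
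$$\lim_{h\downarrow0}\int_\Omega\phi\,|\nabla g_h|\,d^\alpha\,dx=\int\phi\,d\pi_t\qquad\text{for all }\phi\in C(\overline\Omega).\tag{6}$$
Indeed, by the coarea formula the integral on the left equals $h^{-1}\int_t^{t+h}\int\phi\,d\pi_s\,ds$. Apply Lebesgue's differentiation theorem to a countable dense set of functions $\phi$ containing $1$.

Fix such a $t>a$ and put $E=\{f>t\}$. Then $E$ is open, $|E\cap B_0|\le|B_0|/2$, and $g_h\uparrow1_E$. We claim that each $y\in E$ has a radius $r>0$ with
$$\pi_t(B(y,r))\ge\varepsilon\,r^{n-1}(r+d(y))^\alpha,\tag{7}$$
where $\varepsilon>0$ is independent of $f$, $t$ and $y$.

*Case 1: $\alpha<1$ and $(S_\alpha)$ holds.* If $g$ vanishes on half of $B_0$, then $|b|\le C\|g-b\|_{n/m}$ for every constant $b$. Hence
$$\|g\|_{L^{n/m}(\Omega)}\le C\int_\Omega|\nabla g|d^\alpha.\tag{8}$$
Suppose that (7) fails for every $r$. Put $\theta(r)=r^{-n}|E\cap B(y,r)|$. Take a Lipschitz $\phi$ with $1_{B(y,r/2)}\le\phi\le1_{B(y,r)}$ and $|\nabla\phi|\le2/r$.

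If $r\ge d(y)/2$, then $d\le3r$ on $B(y,r)$. Apply (8) to $\phi g_h$ and use (6):
$$|E\cap B(y,r/2)|^{m/n}\le C\big(r^{\alpha-1}|E\cap B(y,r)|+\pi_t(B(y,r))\big)\le Cr^m(\theta(r)+\varepsilon).$$

If $r<d(y)/2$, then $\phi g_h$ has compact support in $\Omega$, and $d\ge d(y)/2$ on that support. The Gagliardo–Nirenberg inequality and (6) give
$$|E\cap B(y,r/2)|^{\frac{n-1}n}\le C\big(r^{-1}|E\cap B(y,r)|+d(y)^{-\alpha}\pi_t(B(y,r))\big)\le Cr^{n-1}(\theta(r)+\varepsilon).$$

Thus, for every $r>0$,
$$\theta(r/2)\le\big(C(\theta(r)+\varepsilon)\big)^\beta\qquad\text{for some }\beta\in\Big\{\frac nm,\frac n{n-1}\Big\}.$$
Both exponents exceed $1$. Choose $\varepsilon<|B(0,1)|$ so small that $(2C\varepsilon)^\beta\le\varepsilon$ for both. Then $\theta(r)\le\varepsilon$ implies $\theta(r/2)\le\varepsilon$. Since $\theta(r)\le\varepsilon$ for all large $r$, it follows that $\theta(r)\le\varepsilon$ for all $r$. But $E$ is open, so $\theta(r)=|B(0,1)|$ for small $r$. This contradiction proves (7).

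*Case 2: $\Omega$ is John.* Consider first the balls $B(y,\rho)$ with $0<\rho\le d(y)/4$, and then the balls $B(z,d(z)/4)$ as $z$ runs along a John curve from $y$ to $x_0$. The proportion of the ball occupied by $E$ varies continuously from $1$ to at most $1/2$. So one of these balls, $B=B(z,\rho)$, satisfies
$$|E\cap B|=|B|/2,\qquad\rho\le d(z)/4,\qquad|y-z|\le C\rho.$$
Apply the $L^1$ Poincaré inequality on $B$ to $g_h$, and use (6) with $1_B\le\phi\le1_{2B}$. This gives $\pi_t(2B)\ge c\rho^{n-1}d(z)^\alpha$. For $r=|y-z|+2\rho$ we have $2B\subset B(y,r)$, $r\le C\rho$ and $r+d(y)\le Cd(z)$. This proves (7).

*Conclusion.* The radii in (7) are bounded, because $\pi_t$ is finite. By the Vitali covering lemma there are disjoint balls $B_i=B(y_i,r_i)$ satisfying (7) with $E\subset\bigcup_i5B_i$. Let $Q_i$ be the cube with centre $y_i$ and side $10r_i$. Then $\kappa(Q_i)\le C\pi_t(B_i)$, so
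$$\nu(E)\le\sum_i\nu(Q_i)\le C\sum_i\frac{\nu(Q_i)}{\kappa(Q_i)}\,\pi_t(B_i)\le C\int\mathcal M\nu\,d\pi_t.$$
Integrate over $t>a$ and use the coarea formula. ∎

**Proof of Theorem B(i) and (ii).** For $\alpha<1$, Proposition 2 gives $(S_\alpha)\Rightarrow(4)$. For $\alpha=1$, Section 2 shows that $(S_1)$ implies the John condition, and Proposition 2 applies again. Taking $\nu=\delta_y$ gives $(4)\Rightarrow(5)$.

For the converses, let $g$ be admissible, $V=|\{g=1\}|$ and $H=\int_\Omega|\nabla g|d^\alpha$. There is a set $F$ of measure $V$ on which $|g-g_{B_0}|\ge1/2$.

- If (4) holds, take $\nu=1_F\,dx$. Then $\mathcal M\nu\le V^{1-m/n}$.
- If (5) holds and $\alpha<1$, integrate it over $F$ and use $\int_F|x-y|^{-m}dy\le CV^{1-m/n}$.

In both cases $V\le CV^{1-m/n}H$, and Lemma 1 gives $(S_\alpha)$. In particular, John domains satisfy $(S_\alpha)$. ∎

The second argument needs (5) only for almost every $y$, and $f_{B_0}$ may be replaced by any number depending on $f$. We use this in Section 7.

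## 4. Proof of Theorem C

**Part (i).** Apply (4) to $\nu=g\mu$, use Hölder's inequality, and take the supremum over $g$.

**Part (ii).** Assume $P_0<\infty$. Let $\nu=g\mu$ with $g\ge0$ and $\|g\|_{L^{q'}(\mu)}\le1$. For Lipschitz $f$ on $\mathbb R^n$, the map
$$v^{1/p}d^\alpha\nabla f\mapsto\int(f-f_{B_0})\,d\nu$$
is a well-defined functional of norm at most $P_0$ on a subspace of $L^p(\Omega;\mathbb R^n)$. By the Hahn–Banach theorem there is a vector field $X$, zero outside $\Omega$, such that
$$\|v^{-1/p}X\|_{p'}\le P_0,\qquad\int(f-f_{B_0})\,d\nu=\int_\Omega X\cdot\nabla f\,d^\alpha\,dx.$$
Given a cube $Q$, choose $f$ with $1_Q\le f\le1_{2Q}$ and $|\nabla f|\le C/\ell(Q)$. Then $f_{B_0}\le C\min\{1,|Q|\}\le C\kappa(Q)$, and therefore
$$\nu(Q)\le C\kappa(Q)\Big(\nu(\Omega)+\frac1{|2Q|}\int_{2Q}|X|\Big).$$
Thus $\mathcal M\nu\le C\big(\mu(\Omega)^{1/q}+M|X|\big)$.

We have $\|v^{-1/p}M|X|\|_{p'}\le CP_0$. For $p>1$ this is Muckenhoupt's theorem, since $v^{1-p'}\in A_{p'}$. For $p=1$ it follows from $Mv\le Cv$.

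For the other term, let $\xi$ be the first coordinate of $x-x_0$. Then $|\xi-\xi_{B_0}|+|\xi^2-(\xi^2)_{B_0}|\ge c>0$ everywhere. Testing with $\xi$ and $\xi^2$ gives $\mu(\Omega)^{1/q}\le CP_0\,v(\Omega)^{1/p}$. The $A_p$ condition on a cube containing $\Omega$ gives $v(\Omega)^{1/p}\|v^{-1/p}\|_{L^{p'}(\Omega)}\le C$. Hence $N\le CP_0$.

**Part (iii).** To see that $T\le CN$, test with $g=\mu(Q)^{-1/q'}1_Q$. For $1<p<q$, use in addition
$$\mathcal M(1_Q\mu)^{p'}\ge c\,\mu(Q)^{p'}\sum_{k\ge0}\kappa(2^kQ)^{-p'}1_{2^kQ},$$
which follows from $\kappa(2Q)\ge2\kappa(Q)$.

For the converse we use the one-third trick. There are finitely many dyadic lattices $\mathcal D$ such that each cube $Q$ lies in a cube of one of them with side at most $6\ell(Q)$. Hence $\mathcal M\le C\sum_{\mathcal D}\mathcal M^{\mathcal D}$, where $\mathcal M^{\mathcal D}$ uses only the cubes of $\mathcal D$.

If $p=1$, the inequality $\int_Qg\,d\mu\le\mu(Q)^{1/q}$ gives $v^{-1}\mathcal M^{\mathcal D}(g\mu)\le T$ almost everywhere in $\Omega$, as required.

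For $p>1$ we use Sawyer's testing argument [S]. For $R\in\mathcal D$ put
$$\mathcal M_R\mu=\sup_{Q\in\mathcal D,\ Q\subset R}\frac{\mu(Q)}{\kappa(Q)}1_Q.$$

**Lemma 3.** *Let $1<p\le q<\infty$. Suppose that for all cubes $R$ of all these lattices*
$$\int(\mathcal M_R\mu)^{p'}\sigma\le\Lambda^{p'}\mu(R)^{p'/q'}.\tag{9}$$
*Then $N\le C\Lambda$.*

*Proof.* By monotone convergence we may restrict $\mathcal M^{\mathcal D}$ to finitely many cubes of positive $\mu$-measure. Partition their union into sets $E_Q\subset Q$ on which $Q$ attains the supremum defining $\mathcal M^{\mathcal D}(g\mu)$. Writing $\langle g\rangle_Q$ for the $\mu$-average, we have
$$\int\mathcal M^{\mathcal D}(g\mu)^{p'}\sigma=\sum_Q\beta_Q\langle g\rangle_Q^{p'},\qquad\beta_Q=\sigma(E_Q)\Big(\frac{\mu(Q)}{\kappa(Q)}\Big)^{p'}.$$
By (9), $\sum_{Q\subset R}\beta_Q\le\Lambda^{p'}\mu(R)^{p'/q'}$. Let $g^*=\sup_Q\langle g\rangle_Q1_Q$. Summing over the maximal cubes with $\langle g\rangle_Q>2^j$, and using $p'\ge q'$, we get
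$$\sum_{\langle g\rangle_Q>2^j}\beta_Q\le\Lambda^{p'}\mu(\{g^*>2^j\})^{p'/q'}.$$
Therefore
$$\sum_Q\beta_Q\langle g\rangle_Q^{p'}\le C\Lambda^{p'}\sum_{j\in\mathbb Z}\big(2^{jq'}\mu(\{g^*>2^j\})\big)^{p'/q'}\le C\Lambda^{p'}\|g^*\|_{L^{q'}(\mu)}^{p'}.$$
Doob's maximal inequality finishes the proof. ∎

If $p=q$, then (9) holds with $\Lambda=T$.

Let $p<q$ and put $c_Q=\sigma(Q)\kappa(Q)^{-p'}$. The $k$-th dyadic ancestor of $Q$ lies in $2^{k+1}Q$, so
$$\sum_{Q'\in\mathcal D,\ Q'\supset Q}c_{Q'}\le CT^{p'}\mu(Q)^{-p'/q}.\tag{10}$$
Also,
$$\int(\mathcal M_R\mu)^{p'}\sigma\le\sum_{Q\subset R}c_Q\mu(Q)^{p'}=\int_R\ \sum_{x\in Q\subset R}c_Q\mu(Q)^{p'-1}\,d\mu(x).$$
Fix $x$ and $j\ge0$. The cubes of the inner sum with $2^{-j-1}\mu(R)<\mu(Q)\le2^{-j}\mu(R)$ are nested. Applying (10) to the smallest cube of any finite subfamily shows that they contribute at most
$$CT^{p'}\big(2^{-j}\mu(R)\big)^{p'/q'-1}.$$
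Since $p'>q'$, we can sum over $j$. This gives (9) with $\Lambda=CT$ and proves Theorem C. ∎

## 5. Theorem A: sufficiency

Put $\eta=p'/q$ and $\psi(t)=\Phi^{-1}(t)/t$. The function $\psi$ is nonincreasing, so (3) means that $\sum_{k\ge1}\psi(2^k)^\eta<\infty$.

Assume (b), and let $K=K_\Phi(u,\sigma)<\infty$. Then $u$ is integrable, because $u_Q\le\|u\|_{\Phi,Q}$ and $\sigma(\Omega)>0$. By Theorem C(i) and Lemma 3, it suffices to prove (9) for $\mu=u\,dx$ with $\Lambda=CK$.

Fix $R\in\mathcal D$ with $u(R)>0$. Let $\mathcal F$ be the family of principal cubes: it contains $R$, and with each cube $S$ it contains the maximal dyadic $Q\subset S$ with $u_Q>2u_S$. If $S$ is the smallest principal cube containing a dyadic $Q\subset R$, then
$$\frac{u(Q)}{\kappa(Q)}\le u_Q\,\ell(Q)^{1-\alpha}\le2\,u(S)\,\ell(S)^{-m}.$$
Write $L_S=\|u\|_{\Phi,S}$. Since $p'-\eta=p'/q'\ge1$,
$$\begin{aligned}\int(\mathcal M_R\mu)^{p'}\sigma&\le2^{p'}\sum_{S\in\mathcal F}u(S)^{p'}\ell(S)^{-mp'}\sigma(S)\\&\le(2K)^{p'}u(R)^{p'/q'-1}\sum_{S\in\mathcal F}u(S)\Big(\frac{u_S}{L_S}\Big)^\eta.\end{aligned}$$
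It remains to bound the last sum by $Cu(R)$.

For $S\in\mathcal F$ choose $\lambda=\lambda_S>0$ such that
$$u(S\cap\{u\le\lambda\})\ge\tfrac34u(S),\qquad u(S\cap\{u\ge\lambda\})\ge\tfrac14u(S).$$
Since $\Phi(t)/t$ is nondecreasing,
$$1\ge\frac1{|S|}\int_S\Phi(u/L_S)\ge\frac{u_S}{4\lambda}\,\Phi(\lambda/L_S).$$
Equivalently, $u_S/L_S\le4\psi(4\lambda/u_S)$.

Let $G_S=S\cap\{u_S/2\le u\le\lambda\}$. Because $u(S\cap\{u<u_S/2\})\le u(S)/2$, we have $u(G_S)\ge u(S)/4$. As $\psi$ is nonincreasing,
$$u(S)\Big(\frac{u_S}{L_S}\Big)^\eta\le4^{1+\eta}\int_{G_S}\psi\Big(\frac{4u(x)}{u_S}\Big)^\eta u(x)\,dx.$$
For fixed $x$, the numbers $4u(x)/u_S$ with $x\in G_S$ are all at least $2$, and any two differ by a factor greater than $2$. Hence
$$\sum_{S\in\mathcal F}u(S)\Big(\frac{u_S}{L_S}\Big)^\eta\le4^{1+\eta}\,u(R)\sum_{k\ge1}\psi(2^k)^\eta.$$
This proves (a). ∎

## 6. Theorem A: necessity

Assume (a) and (2). Condition (2) gives
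$$\psi(t)\le C\lambda^{1/2}\psi(\lambda t)\qquad(\lambda,t\ge1).\tag{11}$$
Since $\|1_F\|_{\Phi,Q}=1/\Phi^{-1}(|Q|/|Q\cap F|)$, every set $F$ of finite positive measure satisfies
$$|Q|\,\|1_F\|_{\Phi,Q}\le\min\Big\{|Q|,\ \frac{|F|}{\psi(|Q|/|F|)}\Big\}\le C(|F||Q|)^{1/2}.\tag{12}$$
The exponents satisfy
$$\frac1{2q}<\frac mn\le\frac1q+\frac1{p'}.\tag{13}$$
By (12) and (13), $K_\Phi(1_\Omega,1_\Omega)<\infty$.

Let $u$ be bounded, and let $\sigma\ge0$ be integrable on $\Omega$; here $\sigma$ may vanish. Apply (a) with $v=(\sigma+\delta)^{1-p}$ and let $\delta\downarrow0$. Whenever $\nabla f=0$ almost everywhere on $\{\sigma=0\}$, we obtain
$$\inf_a\|f-a\|_{L^q(u)}\le CK_\Phi(u,\sigma)\Big(\int_{\{\sigma>0\}}|\nabla f|^pd^{\alpha p}\sigma^{1-p}\Big)^{1/p}.\tag{14}$$

### The domain satisfies $(S_\alpha)$

Let $g$ be admissible. Put
$$V=|\{g=1\}|,\qquad\sigma=|\nabla g|d^\alpha,\qquad H=\int_\Omega\sigma.$$
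We may assume $V>0$ and $H<\infty$. Then $H>0$, since $\Omega$ is connected.

By the weak type $(1,1)$ inequality, $|\{M\sigma>C_nH/V\}|\le V/2$ for a suitable $C_n$. Outside this set choose $F_0\subset\{g=0\}$ and $F_1\subset\{g=1\}$, each of measure $V/2$. Put $F=F_0\cup F_1$ and $u=1_F$.

Only cubes meeting $F$ contribute to $K_\Phi(u,\sigma)$. If such a cube has $|Q|\le V$, then $\sigma(Q)\le CH|Q|/V$, and it contributes at most
$$C|Q|^{1/q+1/p'-m/n}(H/V)^{1/p'}.$$
If $|Q|>V$, then by (12) it contributes at most
$$C|Q|^{-m/n}(V|Q|)^{1/(2q)}H^{1/p'}.$$
By (13), both expressions are at most $CV^{1/q-m/n}H^{1/p'}$.

Apply (14) to $g$. The left side is at least $cV^{1/q}$, and the integral on the right equals $H$. Therefore $V^{m/n}\le CH$, and Lemma 1 gives $(S_\alpha)$.

### The bump satisfies (3)

Statement (a) is invariant under translations and dilations. Using an interior ball that touches the boundary, we may assume that $0\in\partial\Omega$ and $B(e,1)\subset\Omega$ for a unit vector $e$. In particular $d(x)\le|x|$.

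Fix $J\ge3$; all constants below are independent of $J$. Put
$$r_j=2^{j-J},\qquad b_j=\psi(2^{jn})^\eta,\qquad Y_j=\{r_j\le|x|<r_{j+1}\}.$$
The balls $B'=B(r_0e/2,r_0/2)$ and $B''=B(3e/2,1/2)$ lie in $\Omega$. Define
$$u=\frac{1_{B'}}{|B'|}+\frac{1_{B''}}{|B''|},\qquad\sigma=1_\Omega\sum_{j=1}^{J-2}b_j\,r_j^{mp'-n}1_{Y_j}.$$
By (11), $b_j\le C2^{(k-j)n\eta/2}b_k$ for $j\le k$. By (13), $n\eta/2<mp'$. Hence
$$\sigma(B(0,r_{k+1}))\le C\sum_{j=1}^kb_jr_j^{mp'}\le Cb_kr_k^{mp'}\qquad(k\ge1).\tag{15}$$

We claim that $K_\Phi(u,\sigma)\le C$. It suffices to treat the two summands of $u$ separately, on cubes with $\sigma(Q)>0$.

If such a cube meets $B'$, then $r_{k-1}\le\operatorname{diam}Q<r_k$ for some $k\ge1$. So $Q\subset B(0,r_{k+1})$ and $|Q|/|B'|\le C2^{kn}$. By (11), (12) and (15), the first summand contributes at most
$$Cr_k^{-m}\,\psi(2^{kn})^{-1/q}\,b_k^{1/p'}r_k^m=C.$$
If the cube meets $B''$, then $\operatorname{diam}Q\ge1/2$. Since $\sigma(\Omega)\le C$, the second summand contributes at most $C|Q|^{1/(2q)-m/n}\le C$. This proves the claim.

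Now take
$$f(x)=\sum_{j=1}^{J-2}b_j\min\{1,(2-|x|/r_j)_+\},\qquad\Sigma=\sum_{j=1}^{J-2}b_j.$$
Then $f=\Sigma$ on $B'$ and $f=0$ on $B''$. Also $|\nabla f|=b_j/r_j$ on $Y_j$ for $1\le j\le J-2$, and $\nabla f=0$ elsewhere. The integral in (14) is at most
$$C\sum_{j=1}^{J-2}b_j\,r_j^{(\alpha-1)p+(mp'-n)(1-p)+n}=C\Sigma,$$
because the exponent of $r_j$ is zero. Thus $\Sigma/2\le C\Sigma^{1/p}$, and so $\Sigma\le C$. Letting $J\to\infty$ gives $\sum_j\psi(2^{jn})^\eta<\infty$, which is equivalent to (3). This completes the proof of Theorem A. ∎

## 7. Domains that are not John: proof of Theorem B(iii)

Fix $\alpha<1$, so that $m<n$. We join a sequence of John domains through finely perforated walls of dimension greater than $m$. We use three standard facts.

1. There is a quasiconformal homeomorphism $h$ of $\mathbb R^n$ such that $\Gamma=h(S^{n-1})$ has Hausdorff dimension greater than $m$ [GV]. By Frostman's lemma, $\Gamma$ carries a probability measure $\tau$ with $\tau(B(x,r))\le Cr^m$.
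2. Quasiconformal homeomorphisms of $\mathbb R^n$ preserve null sets and bounded John domains (for the latter see [MS, NV]).
3. A connected finite union of John domains is John. If $G$ is John, $z\in\partial G$ and $0<r\le1$, then $G\cap B(z,r)$ contains a ball of radius $cr$. Both statements follow directly from the definition.

**Construction.** Assume $h(0)=0$ and let $U=h(B(0,1))$. Choose $\lambda\in(0,1)$ with $\lambda\overline U\subset U$. Put $G=U\setminus\lambda\overline U$ and $G_k=\lambda^kG$ for $k\in\mathbb Z$.

For small $\delta$, the set $G$ is the union of finitely many balls and the two collars
$$h(\{1-\delta<|x|<1\}),\qquad\lambda h(\{1<|x|<1+\delta\}).$$
It is connected, because a path in $U$ from a point of $G$ to $0$ meets the second collar before it meets $\lambda\overline U$. Hence $G$ is John.

Choose $\varepsilon_k\downarrow0$ with $\varepsilon_1<\min\{1,\operatorname{diam}\Gamma\}$, and with $\varepsilon_1$ so small that the $\varepsilon_1$-neighbourhood of $\Gamma$ lies in $G_{-1}\cup\Gamma\cup G_0$. Let $Z_k$ be a maximal $\varepsilon_k$-separated subset of $\Gamma$. Define the bounded domain
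$$\Omega=\bigcup_{k\ge0}G_k\ \cup\ \bigcup_{k\ge1}\bigcup_{z\in Z_k}B(\lambda^kz,\lambda^k\varepsilon_k/4).$$

**$\Omega$ is not John.** Since $\Gamma$ is connected, each sphere $\partial B(z,\varepsilon_k/4)$ with $z\in Z_k$ meets $\Gamma$. After scaling by $\lambda^k$, such an intersection point lies outside $\Omega$. Hence $d\le\lambda^k\varepsilon_k/2$ on $\Omega\cap\lambda^k\Gamma$.

Take $x_0\in G$. A curve from $\lambda^kx_0$ to $x_0$ must meet $\lambda^k\Gamma$, after travelling a length at least $\lambda^k\operatorname{dist}(x_0,\Gamma)$. Since $\varepsilon_k\to0$, the John condition fails.

**$\Omega$ satisfies $(S_\alpha)$.** Let $a_k$ be the average of $f$ over the ball $B(\lambda^kx_0,\lambda^k\operatorname{dist}(x_0,\partial G)/4)$. Put
$$W=|\nabla f|d^\alpha,\qquad O_k=\Omega\cap(G_{k-1}\cup\lambda^k\Gamma\cup G_k).$$
On $G_k$, the distance to $\partial G_k$ is at most $d$. We claim that
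$$|a_k-a_{k-1}|\le C\lambda^{-km}\int_{O_k}W\qquad(k\ge1).\tag{16}$$

Rescale by $\lambda^{-k}$, so that the wall is $\Gamma$ and the two adjacent domains are $G_0$ and $G_{-1}$. We keep the same notation and write $\varepsilon=\varepsilon_k$. We must show that $|a_k-a_{k-1}|\le C\int_{O_k}W$.

Partition $\Gamma$ into Borel sets $V_z\subset B(z,\varepsilon)$, $z\in Z_k$, and put $\tau_z=\tau(V_z)\le C\varepsilon^m$. Inside $B(z,\varepsilon/8)$ choose balls $B_z^+\subset G_0$ and $B_z^-\subset G_{-1}$ of radius $c\varepsilon$. The probability measures
$$\nu^\pm=\sum_z\tau_z\,|B_z^\pm|^{-1}1_{B_z^\pm}\,dx$$
satisfy $\nu^\pm(B(x,r))\le Cr^m$. For $r\ge\varepsilon$ this holds because $\nu^\pm(B(x,r))\le\tau(B(x,3r))$. For $r<\varepsilon$ it holds because their densities are at most $C\varepsilon^{m-n}$.

Thus $\mathcal M\nu^\pm\le C$. Inequality (4) on the John domains $G_0$ and $G_{-1}$ gives
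$$\Big|\int f\,d\nu^+-a_k\Big|+\Big|\int f\,d\nu^--a_{k-1}\Big|\le C\int_{O_k}W.$$
On the disjoint balls $B(z,\varepsilon/8)$ we have $d\ge\varepsilon/8$. The Poincaré inequality on these balls gives
$$\Big|\int f\,d\nu^+-\int f\,d\nu^-\Big|\le C\sum_z\tau_z\,\varepsilon^{-m}\int_{B(z,\varepsilon/8)}W\le C\int_{O_k}W.$$
This proves (16).

Now let $y\in G_k$. Inequality (5) is scale invariant, so it holds on $G_k$ with a constant independent of $k$. For $1\le j\le k$ and $x\in O_j$, both $x$ and $y$ lie in $\lambda^{j-1}U$, so $|x-y|\le C\lambda^j$. Each point lies in at most two of the sets $O_j$. Therefore
$$|f(y)-a_0|\le|f(y)-a_k|+\sum_{j=1}^k|a_j-a_{j-1}|\le C\int_\Omega\frac{W(x)}{|x-y|^m}\,dx.$$
Since $|\Gamma|=0$, this holds for almost every $y\in\Omega$. By the observation at the end of Section 3, $\Omega$ satisfies $(S_\alpha)$. ∎

## 8. Two consequences

**The divergence equation.** Let $n<p<\infty$. A bounded domain is John if and only if every mean-zero $g\in L^p(\Omega)$ equals $\operatorname{div}X$ for some $X\in W_0^{1,p}(\Omega)^n$ with $\|X\|_{W^{1,p}}\le C\|g\|_p$. This was proved in [JKK] under the separation property.

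Solvability on John domains is due to [ADM]. Conversely, Hardy's inequality $\|X/d\|_p\le C\|DX\|_p$ holds on every bounded domain when $p>n$ (see [JKK, Lemma 4.1]). For Lipschitz $f$ we therefore have
$$\Big|\int fg\Big|=\Big|\int\nabla f\cdot X\Big|\le C\|d\nabla f\|_{p'}\|g\|_p.$$
By duality, $\inf_a\|f-a\|_{p'}\le C\|d\nabla f\|_{p'}$. The test functions of Section 2 are Lipschitz with compact support, so $\Omega$ is John.

**Theorem A does not follow from bounds for Riesz potentials.** Take $\alpha=0$, $p=q$ and $\Phi(t)\approx t\log^\gamma(e+t)$. For small $\varepsilon$ let
$$S=(0,1)^{n-1}\times(0,\varepsilon),\qquad u=\sigma=\varepsilon^{-1}1_S.$$
For a cube $Q$ with $\rho=u(Q)/\ell(Q)^{n-1}>0$, we have $\rho\le1$ and $\ell(Q)\le1/\rho$. Its contribution to $K_\Phi(u,\sigma)$ is at most
$$C\rho\log^{\gamma/p}\big(e+\varepsilon^{-1}\rho^{-2}\big)\le C\log^{\gamma/p}(1/\varepsilon).$$
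But $u(S)=\sigma(S)=1$, and the Riesz potential satisfies $I_1\sigma\ge c\log(1/\varepsilon)$ on $S$. Taking $g=1$ shows that even the weak-type estimate
$$\|I_1(g\sigma)\|_{L^{p,\infty}(u)}\le CK_\Phi(u,\sigma)\|g\|_{L^p(\sigma)}$$
fails for every $\gamma<p$. Theorem A holds for every $\gamma>p-1$. So the range $p-1<\gamma<p$ cannot be reached by the fractional-integral method of [DD], even on a cube.

## References

[ADM] G. Acosta, R. G. Durán, M. A. Muschietti, Solutions of the divergence operator on John domains, *Adv. Math.* 206 (2006), 373–401.

[BK] S. Buckley, P. Koskela, Sobolev–Poincaré implies John, *Math. Res. Lett.* 2 (1995), 577–593.

[BMOPR] S. Bortz, K. Moen, A. Olivo, C. Pérez, E. Rela, Weighted Sobolev inequalities via the Meyers–Ziemer framework: measures, isoperimetric inequalities, and endpoint estimates, arXiv:2603.05382.

[Box] Boxing inequalities for relative fractional perimeter and fractional Poincaré-type inequalities on John domains with the BBM factor, arXiv:2604.21506.

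[Ch] S.-K. Chua, Weighted Sobolev inequalities on domains satisfying the chain condition, *Proc. Amer. Math. Soc.* 117 (1993).

[CM] D. Cruz-Uribe, K. Moen, A fractional Muckenhoupt–Wheeden theorem and its consequences, arXiv:1303.3424.

[CW] S.-K. Chua, R. L. Wheeden, Self-improving properties of inequalities of Poincaré type on s-John domains, *Pacific J. Math.* 250 (2011).

[DD] I. Drelichman, R. G. Durán, Improved Poincaré inequalities with weights, *J. Math. Anal. Appl.* 347 (2008); arXiv:0711.3399.

[FPW] B. Franchi, C. Pérez, R. L. Wheeden, Sharp geometric Poincaré inequalities for vector fields and non-doubling measures, *Proc. London Math. Soc.* 80 (2000).

[GV] F. W. Gehring, J. Väisälä, Hausdorff dimension and quasiconformal mappings, *J. London Math. Soc.* (2) 6 (1973), 504–512.

[H] P. Hajłasz, Sobolev inequalities, truncation method, and John domains, in *Papers on Analysis*, Univ. Jyväskylä, 2001.

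[JKK] R. Jiang, A. Kauranen, P. Koskela, Solvability of the divergence equation implies John via Poincaré inequality, arXiv:1307.1340.

[KV] E.-K. Kurki, A. V. Vähäkangas, Weighted norm inequalities in a bounded domain by the sparse domination method, *Rev. Mat. Complut.* 34 (2021).

[LW] E. Lorist, C. Wagenaar, The two-weight fractional Poincaré–Sobolev sandwich, arXiv:2604.08416.

[MP] J. C. Martínez-Perales, A note on generalized Poincaré-type inequalities with applications to weighted improved Poincaré-type inequalities, arXiv:1907.12435.

[MPW] K. Myyryläinen, C. Pérez, J. Weigt, Weighted fractional Poincaré inequalities via isoperimetric inequalities, arXiv:2304.02681.

[MS] O. Martio, J. Sarvas, Injectivity theorems in plane and space, *Ann. Acad. Sci. Fenn. Ser. A I Math.* 4 (1979), 383–401.

[MZ] N. G. Meyers, W. P. Ziemer, Integral inequalities of Poincaré and Wirtinger type for BV functions, *Amer. J. Math.* 99 (1977).

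[NV] R. Näkki, J. Väisälä, John disks, *Exposition. Math.* 9 (1991), 3–43.

[S] E. T. Sawyer, A characterization of a two-weight norm inequality for maximal operators, *Studia Math.* 75 (1982), 1–11.
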